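\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The optimal Mizohata--Takeuchi-type exponent for generic curves]{The optimal exponent in a Mizohata--Takeuchi-type inequality for generic well-curved curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the Fourier extension operator of a well-curved $C^{n+1}$ curve in $\R^n$. Using refined decoupling, Carbery, Li, Pang and Yung proved that
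\[
\int_{B_R}|Eg|^2w\lesssim R^{a}\,\sup_P w(P)\int|g|^2
\]
for every $a>n-2+\frac{2}{n(n+1)}$, where $P$ runs over the $1$-tubes parallel to a final Serret--Frenet direction of the curve. They expected that this exponent could be lowered. We show that it is optimal in every dimension. For $n\geq 3$ it is the exact exponent of a Baire-generic well-curved $C^{n+1}$ curve, and it is attained by curves of class $C^{2n-1}$. For $n=2$ we find that the loss $R^{1/3}$ in the Mizohata--Takeuchi inequality with normal tubes is attained by generic curved $C^3$ arcs which turn through less than $\pi$. The examples are obtained by moving the lattice points of the moment curve by random linear functions of the digits of their coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\Sigma\subset\R^n$ is a compact, strictly convex $C^2$ hypersurface with non-vanishing Gaussian curvature. The local Mizohata--Takeuchi problem is to find the exponents $a$ for which
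\begin{equation}\label{eq:MT}
\int_{B_R}|\widehat{g\dd\sigma}|^2w\lesssim R^a\,\sup_Pw(P)\int_\Sigma|g|^2\dd\sigma
\end{equation}
holds for all $g$ and all weights $w\geq0$. Here $B_R$ is the ball of radius $R$ about the origin, $w(P)=\int_Pw$, and $P$ runs over the $1$-tubes (that is, $1$-neighbourhoods of lines) parallel to some normal of $\Sigma$. Carbery, Iliopoulou and Wang \cite{CIW24} derived \eqref{eq:MT} for $a>\frac{n-1}{n+1}$ from refined decoupling, and a construction of Guth \cite{Gu22}, developed in \cite{CIW24}, shows that the axioms of decoupling can give nothing better.

It was long hoped that $a$ could be taken arbitrarily small, or even zero. Cairo \cite{Ca25} ruled out $a=0$. Cairo and Zhang \cite{CZ25} then found a dense set of $C^k$ hypersurfaces which require $a\geq\frac{n-1}{n-1+k}$; see also Gottlieb Fenves \cite{GF26}, where genericity of power loss is established. In particular the decoupling exponent is the correct one in the class $C^2$. Most recently, Cairo, Gottlieb Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang \cite{CGKOZZ26} showed that a small power of $R$ is lost on every non-flat $C^{2,\beta}$ hypersurface. The problem is therefore now to find the true exponent.

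This paper concerns the corresponding problem for curves. We call a $C^{n+1}$ curve $\Gamma\colon[0,1]\to\R^n$ \emph{well-curved} if $\det(\Gamma',\dots,\Gamma^{(n)})$ never vanishes. The model is the moment curve $\gamma(t)=(t,t^2,\dots,t^n)$. We write
\[
Eg(x)=E_\Gamma g(x)=\int_0^1g(t)e^{2\pi i x\cdot\Gamma(t)}\dd t;
\]
using arclength instead of ${\rm d}t$ would only affect constants. Let $V_\Gamma$ be the set of \emph{final Serret--Frenet directions} of $\Gamma$, namely the unit vectors orthogonal to $\Gamma'(t),\dots,\Gamma^{(n-1)}(t)$ for some $t$. Given any set $V$ of unit vectors, let $\mathcal P(V)$ be the family of $1$-tubes with direction in $V$, and let $\A_\Gamma(R;V)$ be the least constant such that
\[
\int_{B_R}|Eg|^2w\leq\A_\Gamma(R;V)\sup_{P\in\mathcal P(V)}w(P)\int_0^1|g|^2
\]
for all $g$ and all $w\geq0$. The exponent we wish to find is
\[
a(\Gamma)=\limsup_{R\to\infty}\frac{\log\A_\Gamma(R;V_\Gamma)}{\log R}.
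\]
When $n=2$ this is the optimal exponent in \eqref{eq:MT}. In general the weight $1_{B_R}$ shows that $a(\Gamma)\geq n-2$, and equality would be the analogue of the Mizohata--Takeuchi conjecture.

Carbery, Li, Pang and Yung established a weighted refinement of the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG16}. They deduced \cite[Corollary~1.4]{CLPY25} that for every well-curved $C^{n+1}$ curve and every $\epsilon>0$,
\begin{equation}\label{eq:CLPY}
\A_\Gamma(R;V_\Gamma)\lesssim_{\Gamma,\epsilon}R^{\,n-2+\frac{2}{n(n+1)}+\epsilon}.
\end{equation}
They also proved that the axioms of decoupling cannot improve on this \cite[Theorem~5.4]{CLPY25}, but expected \eqref{eq:CLPY} not to be sharp for the extension operator itself \cite[Remark~5]{CLPY25}. In the other direction, the construction of Cairo and Zhang gives $C^k$ curves requiring the exponent $n-2+\frac{1}{1+(n-1)k}$, even when tubes of all directions are allowed \cite[Section~1.3]{CZ25}. For well-curved $C^{n+1}$ curves this leaves
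\[
\frac1{n^2}\leq\sup_\Gamma a(\Gamma)-(n-2)\leq\frac{2}{n(n+1)},
\]
with a gap in every dimension. In the plane the two sides are $1/4$ and $1/3$.

We close this gap, and show moreover that the decoupling exponent is the typical one. For $n\geq3$ let $\W$ be the set of all well-curved $C^{n+1}$ curves. For $n=2$ let $\W$ be the set of those whose tangent turns through a total angle less than $\pi$. In both cases $\W$ is open in $C^{n+1}([0,1];\R^n)$, and so is a Baire space.

\begin{theorem}\label{thm:main}
Let $n\geq2$. For all $\Gamma$ in a residual subset of $\W$ we have
\[
a(\Gamma)=n-2+\frac{2}{n(n+1)}.
\]
Moreover, for all $\Gamma$ in a dense subset of $\W$ there is a constant $C$ such that
\begin{equation}\label{eq:main}
\A_\Gamma(R;V_\Gamma)\geq R^{\,n-2+\frac{2}{n(n+1)}}\,e^{-C(\log R)^{2/3}}
\end{equation}
for every sufficiently large $R$.
\end{theorem}

\begin{rem}
For $n=2$ the theorem says that the exponent $1/3$ of \cite{CIW24} in \eqref{eq:MT}, known from \cite{CZ25} to be optimal for $C^2$ curves, is still optimal for $C^3$ curves. In all dimensions, \eqref{eq:CLPY} is deduced in \cite{CLPY25} from an inequality for functions with Fourier support in the curvature sleeve of $\Gamma$, namely \cite[Corollary~3.3(b)]{CLPY25}. Hence the power of $R$ in that inequality, whose sharpness was left open there, is optimal too.
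\end{rem}

If one asks for examples rather than generic curves, then for $n\geq3$ considerably more smoothness is possible. Throughout the paper we put
\[
N=\frac{n(n+1)}2 .
\]

\begin{theorem}\label{thm:smooth}
Let $k\geq n\geq2$ be integers. Every $C^k$ neighbourhood of the moment curve contains curves $\Gamma$ and $\widetilde\Gamma$, smooth on $(0,1]$, such that the following hold for some $C$ and all sufficiently large $R$.
\begin{enumerate}[(a)]
\item With $\sigma=N+\max\{0,k-2n+1\}$, we have
\[
\A_\Gamma(R;V_\Gamma)\geq R^{\,n-2+\frac1\sigma}\,e^{-C(\log R)^{2/3}}.
\]
In particular, $a(\Gamma)=n-2+\frac2{n(n+1)}$ for some well-curved curve of class $C^{2n-1}$.
\item With tubes of all directions allowed, we have
\[
\A_{\widetilde\Gamma}(R;\mathbb S^{n-1})\geq R^{\,n-2+\frac1{N+k-n}}\,e^{-C(\log R)^{2/3}}.
\]
\end{enumerate}
\end{theorem}

\begin{rem}
Part (b) is in exactly the setting of \cite{CZ25}. It recovers the exponent obtained there when $n=2$, and improves it for all $n\geq3$. For well-curved $C^{n+1}$ curves it replaces $1/n^2$ by $1/(N+1)$, while the upper bound from \eqref{eq:CLPY} is $1/N$.
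\end{rem}

The other inequality studied in \cite{CLPY25} tests the weight on neighbourhoods of normal hyperplanes. The planar case of Theorem~\ref{thm:smooth} has the following consequence for it.

\begin{cor}\label{cor:slab}
Let $n\geq2$ and $k\geq3$. Every $C^k$ neighbourhood of the moment curve contains a curve $\Gamma$ for which
\begin{equation}\label{eq:slab}
\int_{B_R}|Eg|^2w\lesssim R^a\,\sup_Sw(S)\int_0^1|g|^2
\end{equation}
fails for every $a<1/k$. Here $S$ runs over the $1$-neighbourhoods of hyperplanes orthogonal to some tangent of $\Gamma$.
\end{cor}

Thus in $\R^3$ one needs $a\geq1/4$ for well-curved $C^4$ curves, and $a\geq1/3$ for $C^3$ curves with non-vanishing torsion. For comparison, Roy \cite{Ro26} has proved \eqref{eq:slab} for the cubic moment curve when $a>2/5$.

As in \cite{Ca25} and \cite{CZ25}, our weights are squares of exponential sums over a progression of high rank. One needs a progression which contains many points of the curve, but few points of any osculating hyperplane. Cairo and Zhang begin with a random progression, and bend the curve through those of its points which happen to lie nearby. We begin instead with the classical lattice example for the moment curve. This has as many points on the curve as decoupling allows, but far too many on osculating hyperplanes. We expand the coordinates of the lattice points in a large base, and move each point by a random linear function of its digits. This breaks up the hyperplanes while keeping most of the additive structure. On a large Cantor set each digit is locally constant at a known scale, which lets us carry out the motion by a perturbation with many bounded derivatives.

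In Section~\ref{sec:weights} we pass from progressions to weights. The progression is constructed in Section~\ref{sec:construction}, and the results above are proved in Section~\ref{sec:applications}. An approximation lemma needed for Theorem~\ref{thm:main} is postponed to Section~\ref{sec:appendix}.

\section{Weights associated with progressions}\label{sec:weights}

By a \emph{progression of rank $M$} we mean a pair $(\Psi,B)$, where $\Psi\colon\Z^M\to\R^n$ is a group homomorphism and $B=\{0,\dots,L-1\}^M$ for some integer $L\geq1$. For $v\in\R^n$ and $R\geq1$ its \emph{multiplicity} is
\[
\mu(v,R)=\max_{J}\#\{u\in B: v\cdot\Psi u\in J\},
\]
where $J$ runs over the closed intervals of length $1/R$.

The next lemma is a version for curves of the mechanism introduced by Cairo \cite{Ca25} and used in \cite{CZ25}; compare also \cite[Proposition~3.1]{CGKOZZ26}. We include the short proof.

\begin{lemma}\label{lem:weight}
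Let $\Gamma\colon[0,1]\to\R^n$ be a $C^1$ curve, $R\geq1$, and $T\subset[0,1]$ a non-empty $R^{-1}$-separated set. Suppose that $\Gamma(T)\subset b+\Psi(B)$ for some $b\in\R^n$ and some progression $(\Psi,B)$ of rank $M$. Let $V$ be a non-empty set of unit vectors with $\mu(v,R)\leq\mu$ for all $v\in V$. Then
\[
\A_\Gamma(R;V)\gtrsim 2^{-M}\mu^{-1}R^{n-2}\,\#T,
\]
with a constant depending only on $n$ and $\|\Gamma'\|_\infty$.
\end{lemma}

\begin{proof}
Fix a continuous even function $\eta\geq0$, supported in $B_1$ and not identically zero, with $\widehat\eta\geq0$. Put
\[
w(x)=\frac{\eta(x/R)}{\#B}\Big|\sum_{u\in B}e^{2\pi ix\cdot\Psi u}\Big|^2 .
\]

We first estimate $w$ on tubes. Fix a Schwartz function $F\geq1_{[-1,1]}$ on $\R$ with $\widehat F$ supported in $[-1,1]$. If $v\in V$ and $y\perp v$, then $\eta((y+sv)/R)\lesssim F(s/R)$. Expanding the square,
\[
\int_\R w(y+sv)\dd s\lesssim\frac R{\#B}\sum_{u,u'\in B}\big|\widehat F\big(R\,v\cdot\Psi(u-u')\big)\big|\lesssim\mu R.
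\]
Integrating in $y$ gives $w(P)\lesssim\mu R$ for every $P\in\mathcal P(V)$.

Now let $g$ be the indicator function of $\{s\in[0,1]:\operatorname{dist}(s,T)<c/R\}$, where $c\leq1/2$ is a small constant. Then $\int|g|^2\sim\#T/R$, and
\[
\int|Eg|^2w=\frac{R^n}{\#B}\sum_{u,u'\in B}\iint g(s)g(s')\,\widehat\eta\Big(R\big(\Gamma(s)+\Psi u-\Gamma(s')-\Psi u'\big)\Big)\dd s\dd s',
\]
where every integrand is non-negative. For $t\in T$ choose $d(t)\in B$ with $\Gamma(t)=b+\Psi d(t)$. Suppose that
\begin{equation}\label{eq:energy}
d(t)+u=d(t')+u',\qquad t,t'\in T,\quad u,u'\in B.
\end{equation}
For $s$ and $s'$ within $c/R$ of $t$ and $t'$ respectively, the argument of $\widehat\eta$ has length at most $2c\|\Gamma'\|_\infty$. So $\widehat\eta\gtrsim1$ there if $c$ is small enough. The map $(t,u)\mapsto d(t)+u$ takes at most $2^M\#B$ values, and hence by Cauchy--Schwarz \eqref{eq:energy} has at least $2^{-M}(\#T)^2\#B$ solutions. Therefore
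\[
\int|Eg|^2w\gtrsim2^{-M}R^{n-2}(\#T)^2.
\]
Since $w$ is supported in $B_R$, dividing by $\mu R\cdot\#T/R$ gives the result.
\end{proof}

\section{A progression through many points of a perturbed moment curve}\label{sec:construction}

In this section we fix integers $k\geq n\geq2$ and $1\leq q\leq n$, and set
\begin{equation}\label{eq:sigma}
\sigma=N+\max\{0,\,k-n+1-q\}.
\end{equation}
The role of $q$ is that we shall control all directions which are not too close to the span of $e_1,\dots,e_{q-1}$. Constants depend only on $n$ and $k$, and $C$ may change from line to line. For a large integer $h$ we put
\[
K=2^h,\qquad m=h^2,\qquad I_h=\Big(\frac7{8K},\frac3{2K}\Big).
\]
The intervals $I_h$ are pairwise disjoint. We shall regard factors $C^m$ as negligible; note that these include $K^{O(h)}$.

\begin{prop}\label{prop:key}
There are constants $C_0,C\geq1$ such that the following holds for all sufficiently large $h$, with
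\[
R_h=C_0^mK^{\sigma m}.
\]
There exist a smooth function $\varphi_h\colon\R\to\R^n$ supported in $I_h$, a $K^{-m}$-separated set $T_h\subset I_h$ with $(K/4)^{m-1}$ elements, and a progression $(\Psi,B)$ of rank $Nm$, such that:
\begin{enumerate}[(i)]
\item $\|\varphi_h\|_{C^k}\leq Ch^22^{-h}$;
\item $\gamma(t)+\varphi_h(t)\in\Psi(B)$ for all $t\in T_h$;
\item $\mu(v,R_h)\leq C^m$ for every unit vector $v$ with $\max_{p\geq q}|v_p|\geq1/K$.
\end{enumerate}
\end{prop}

Before giving the proof we explain informally where \eqref{eq:sigma} comes from. Let $D=K^m$. The lattice $\prod_jD^{-j}\Z$ has about $D^N$ points in the unit cube, and about $D$ of these lie on $\gamma$. We want to move the lattice points so that their projections in the direction $v$ become essentially $R^{-1}$-separated. This certainly requires $R\geq D^N$.

The $j$th coordinate of a lattice point has $jm$ digits in base $K$. Along the curve, the $i$th digit varies at scale $K^{-\min(i,m)}$, so a $C^k$ perturbation can contain it with a coefficient of size $K^{-k\min(i,m)}$. If $v_p\neq0$, the projection already distinguishes the digits of the $p$th coordinate. The digits beyond the $m$th in the other coordinates take $D^{N-n-p+1}$ values in all, and they must be distinguished by displacements of size $D^{-k}$. This requires $RD^{-k}\geq D^{N-n-p+1}$. The two requirements, for all $p\geq q$, amount to $R\geq D^\sigma$. We shall show that for random displacements they are essentially sufficient, simultaneously for all the directions in question.

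\subsection{Digits}
Let $T=T_h$ be the set of numbers
\[
t=K^{-1}+\sum_{i=2}^ma_iK^{-i},\qquad a_i\in\Z,\quad0\leq a_i<K/4.
\]
This set has the separation and cardinality claimed. For $1\leq i\leq m$ let $t_i$ be the sum of the first $i$ terms of this expansion. Put $t_0=0$, and $t_i=t$ for $i>m$. Then
\begin{equation}\label{eq:trunc}
t_i\in K^{-i}\Z\quad\text{and}\quad0\leq t-t_i<\tfrac14K^{-i}\qquad(i\geq1),
\end{equation}
and in particular $T\subset I_h$.

Let $\I=\{(j,i):1\leq j\leq n,\ 1\leq i\leq jm\}$, a set of $M=Nm$ indices. The \emph{level} of the index $(j,i)$ is $\ell(i)=\min(i,m)$. For $t\in T$ and $(j,i)\in\I$ define the integer
\[
d_{j,i}(t)=\lfloor K^it_i^{\,j}\rfloor-K\lfloor K^{i-1}t_{i-1}^{\,j}\rfloor .
\]
We use these numbers in place of the ordinary digits of $t^j$ because \emph{$d_{j,i}(t)$ depends only on $t_{\ell(i)}$}. Since $0\leq t_{i-1}\leq t_i\leq1$ and $K^i(t_i-t_{i-1})\leq K/4$, we have
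\[
0\leq d_{j,i}(t)<K^i(t_i^{\,j}-t_{i-1}^{\,j})+K\leq\frac{jK}4+K\leq nK.
\]
Thus, with $L=nK$, the vector $d(t)=(d_{j,i}(t))$ lies in $B=\{0,\dots,L-1\}^\I$. As $K^{jm}t^j$ is an integer, telescoping gives
\begin{equation}\label{eq:expansion}
t^j=\sum_{i=1}^{jm}d_{j,i}(t)K^{-i}.
\end{equation}

\subsection{The perturbation}
Fix a smooth function $\chi$ supported in $(-1/8,1/2)$ and equal to $1$ on $[0,1/4]$. Let $(j,i)\in\I$ have level $\ell$. Regarding $d_{j,i}$ as a function of $\tau=t_\ell$, define
\[
U_{j,i}(s)=\sum_{\tau\in\{t_\ell\,:\,t\in T\}}d_{j,i}(\tau)\,\chi\big(K^\ell(s-\tau)\big).
\]
By \eqref{eq:trunc}, the summands have disjoint supports contained in $I_h$, and $U_{j,i}=d_{j,i}$ on $T$. Moreover $\|U_{j,i}\|_{C^k}\lesssim K^{k\ell+1}$.

Let $\alpha_i=K^{-k\ell(i)-2}$. Given vectors $\varepsilon_{j,i}\in[-\alpha_i,\alpha_i]^n$, put
\[
\varphi_h=\sum_{(j,i)\in\I}U_{j,i}\,\varepsilon_{j,i},\qquad\omega_{j,i}=K^{-i}e_j+\varepsilon_{j,i},\qquad\Psi u=\sum_{(j,i)\in\I}u_{j,i}\,\omega_{j,i}.
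\]
Then $\|\varphi_h\|_{C^k}\lesssim M/K$, and \eqref{eq:expansion} gives $\gamma(t)+\varphi_h(t)=\Psi d(t)$ for $t\in T$. So (i) and (ii) hold however the $\varepsilon_{j,i}$ are chosen.

\begin{rem}
The simplest function of this kind is $\sum a_iK^{-i}\mapsto\sum a_iK^{-ki}$. It is additive in the digits and yet very flat on the Cantor set, much like the Frobenius map in positive characteristic. Smooth functions built from digits in this way go back to Whitney \cite{Wh35}.
\end{rem}

\subsection{The multiplicity}
It remains to choose the $\varepsilon_{j,i}$ so that (iii) holds. For $q\leq p\leq n$ let
\[
\Omega_p=\{v\in\mathbb S^{n-1}:|v_p|\geq1/K\}.
\]
For $v\in\Omega_p$ the digits of the $p$th coordinate can be handled without any randomness.

\begin{lemma}\label{lem:row}
Let $v\in\Omega_p$. For any choice of the $\varepsilon_{j,i}$ and any interval $J$,
\[
\#\Big\{z\in\Z^{pm}:\ |z_i|<L\text{ for all }i,\ \ \sum_{i=1}^{pm}z_i\,v\cdot\omega_{p,i}\in J\Big\}\leq C^m\big(1+|J|K^{pm}\big).
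\]
\end{lemma}

\begin{proof}
Write $\theta_i=v\cdot\omega_{p,i}$ and $\rho_i=|v_p|K^{-i}$. Since $k\geq n$ we have $k\ell(i)\geq i$, so $|v\cdot\varepsilon_{p,i}|\leq\sqrt nK^{-i-2}\leq\rho_i/2$ for large $h$. Hence
\[
\frac{\rho_i}2\leq|\theta_i|\leq2\rho_i,\qquad L\sum_{i'>i}|\theta_{i'}|\leq4n\rho_i .
\]
Suppose first that $|J|\leq K^{-pm-1}$, so that $|J|\leq\rho_i$ for all $i$. Once $z_1,\dots,z_{i-1}$ are given, $z_i\theta_i$ is confined to an interval of length $(8n+1)\rho_i$. This leaves at most $16n+3$ values of $z_i$, and so there are at most $(16n+3)^{pm}$ vectors $z$. A general $J$ is covered by at most $1+|J|K^{pm+1}$ such intervals, and $K\leq2^m$.
\end{proof}

Now choose the $\varepsilon_{j,i}$ independently, each uniformly in its cube, and let $R\geq K^{\sigma m}$. For each $p\geq q$, list the indices $(j,i)\in\I$ with $j\neq p$ as $\iota_1,\iota_2,\dots$, in order of non-increasing level. Given $v\in\Omega_p$, call a position $s$ in this list \emph{bad for $(p,v)$} if there is $z\in\Z^\I$, all of whose entries have modulus less than $L$, with
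\begin{equation}\label{eq:bad}
z_{\iota_s}\neq0,\qquad z_{\iota_{s'}}=0\ \text{ for all }s'>s,\qquad|v\cdot\Psi z|\leq2/R.
\end{equation}
No further condition is placed on the entries $z_{p,i}$. Note that whether $s$ is bad does not depend on the vectors $\varepsilon_{\iota_{s'}}$ with $s'>s$.

\begin{lemma}\label{lem:bad}
There is a constant $C_1\geq1$, independent of $h$ and $R$, with the following property. Let $p\geq q$ and $v\in\Omega_p$. Conditionally on all the vectors $\varepsilon_\iota$ with $\iota\neq\iota_s$, the probability that $s$ is bad for $(p,v)$ is at most $C_1^mK^{\sigma m}/R$.
\end{lemma}

\begin{proof}
Let $\ell$ be the level of $\iota_s$, and $\alpha=K^{-k\ell-2}$. Fix $z_{\iota_1},\dots,z_{\iota_s}$, with $\lambda=|z_{\iota_s}|\geq1$, and consider the random variable
\[
Y=\sum_{s'\leq s}z_{\iota_{s'}}\,v\cdot\omega_{\iota_{s'}} .
\]
After conditioning, $Y$ is a constant plus $z_{\iota_s}v\cdot\varepsilon_{\iota_s}$. It therefore takes its values in an interval of length $2\sqrt n\lambda\alpha$. Its density is at most $\sqrt n/(2\lambda\alpha)$, because some coordinate of $v$ has modulus at least $n^{-1/2}$.

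For \eqref{eq:bad} to hold, $-Y$ must lie within $2/R$ of one of the sums $\sum_iz_{p,i}\,v\cdot\omega_{p,i}$, and these sums are fixed by the conditioning. By Lemma~\ref{lem:row}, and since $R\geq K^{pm}$, at most $C^m(1+\lambda\alpha K^{pm})$ of them lie within $2/R$ of the range of $-Y$. So the probability that \eqref{eq:bad} holds for some choice of the $z_{p,i}$ is at most
\[
C^m(1+\lambda\alpha K^{pm})\cdot\frac4R\cdot\frac{\sqrt n}{2\lambda\alpha}\leq\frac{C^m}R\big(K^{k\ell+2}+K^{pm}\big).
\]

There are at most $(2L)^s\leq C^mK^s$ choices of $z_{\iota_1},\dots,z_{\iota_s}$. The indices $\iota_1,\dots,\iota_s$ all have level at least $\ell$, and so
\[
s\leq\sum_{j\neq p}(jm-\ell+1)=(N-p)m-(n-1)(\ell-1).
\]
Thus $s+pm\leq Nm\leq\sigma m$. Using $k\geq n$, $\ell\leq m$ and $p\geq q$, we also get
\begin{align*}
s+k\ell+2&\leq(N-p)m+(k-n+1)\ell+n+1\\
&\leq(N+k-n+1-q)m+n+1\leq\sigma m+n+1.
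\end{align*}
Since $K^{n+1}\leq C^m$, summing over $z_{\iota_1},\dots,z_{\iota_s}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Only (iii) remains. Take $C_0=2C_1$ and $R=R_h$, so that the bound in Lemma~\ref{lem:bad} is $2^{-m}$.

Fix $p\geq q$, $v\in\Omega_p$ and positions $s_1<\dots<s_r$. The event that $s_1,\dots,s_{r-1}$ are bad does not depend on $\varepsilon_{\iota_{s_r}}$. Applying Lemma~\ref{lem:bad} to $s_r$, then to $s_{r-1}$, and so on, we see that all $r$ positions are bad with probability at most $2^{-mr}$. Hence the probability that $(p,v)$ has at least $r$ bad positions is at most $2^{M-mr}$.

Let $\Omega_p'$ be a maximal $(RLM)^{-1}$-separated subset of $\Omega_p$. Then
\[
\#\Omega_p'\leq(3RLM)^n\leq2^{Cmh}.
\]
Take $r=C_2h$, with $C_2$ a sufficiently large integer constant. Then $n\,2^{Cmh}\,2^{M-mr}<1$. We may therefore fix the $\varepsilon_{j,i}$ in such a way that every pair $(p,v')$ with $p\geq q$ and $v'\in\Omega_p'$ has fewer than $r$ bad positions.

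Now let $v$ be as in (iii), say $v\in\Omega_p$ with $p\geq q$. Choose $v'\in\Omega_p'$ with $|v-v'|\leq(RLM)^{-1}$. Let $J$ be an interval of length $1/R$, and
\[
Z=\{u\in B:v\cdot\Psi u\in J\}.
\]
If $u,u'\in Z$ and $z=u-u'$, then the entries of $z$ have modulus less than $L$. Since each $|\omega_\iota|\leq1$ we have $|\Psi z|\leq LM$, and so $|v'\cdot\Psi z|\leq2/R$. Consequently, if $u$ and $u'$ differ anywhere in the list $\iota_1,\iota_2,\dots$, then the last position at which they differ is bad for $(p,v')$.

It follows that the entries $u_{j,i}$ with $j\neq p$ of an element $u\in Z$ are determined by its entries at the bad positions. So there are at most $L^r$ possibilities for them. For each possibility, Lemma~\ref{lem:row} leaves at most $C^m$ choices of the entries $u_{p,i}$. Finally, $L^r=(n2^h)^{C_2h}\leq C^m$. Hence $\#Z\leq C^m$, as required.
\end{proof}

\section{Lower bounds for the extension operator}\label{sec:applications}

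Given $k$ and $q$ as in Section~\ref{sec:construction}, and a large integer $h_0$, put
\[
\Phi=\sum_{h\geq h_0}\varphi_h .
\]
By Proposition~\ref{prop:key}(i) the series converges in $C^k(\R;\R^n)$, and $\|\Phi\|_{C^k}\to0$ as $h_0\to\infty$. The function $\Phi$ is supported in $[0,2^{1-h_0}]$, is smooth away from $0$, and agrees with $\varphi_h$ on $I_h$ for $h\geq h_0$. All our results come from the following statement about curves containing an affine image of an initial arc of $\gamma+\Phi$.

\begin{prop}\label{prop:lower}
Let $\Gamma\colon[0,1]\to\R^n$ be a $C^1$ curve. Suppose that
\[
\Gamma(\psi(s))=b+A\big(\gamma(s)+\Phi(s)\big),\qquad0\leq s\leq\rho,
\]
where $\rho>0$, $b\in\R^n$, $A$ is an invertible matrix, and $\psi\colon[0,\rho]\to[0,1]$ is smooth with $\psi'>0$. Let $V$ be a non-empty compact set of unit vectors such that, for each $v\in V$, we have $(A^{\mathsf T}v)_p\neq0$ for some $p\geq q$. Then there is a constant $C$ such that, with $\sigma$ as in \eqref{eq:sigma},
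\[
\A_\Gamma(R;V)\geq R^{\,n-2+\frac1\sigma}\,e^{-C(\log R)^{2/3}}
\]
for all sufficiently large $R$.
\end{prop}

\begin{proof}
Constants may now depend on all the data. Let $h$ be large, and take $T_h$ and $(\Psi,B)$ from Proposition~\ref{prop:key}. The set $\psi(T_h)$ is $R_h^{-1}$-separated, and $\Gamma$ maps it into $b+A\Psi(B)$. By compactness, for large $h$ all the unit vectors $A^{\mathsf T}v/|A^{\mathsf T}v|$ with $v\in V$ satisfy the hypothesis of Proposition~\ref{prop:key}(iii). Since $v\cdot A\Psi u=A^{\mathsf T}v\cdot\Psi u$ and $|A^{\mathsf T}v|\sim1$, the progression $(A\Psi,B)$ has $\mu(v,R_h)\leq C^m$ for all $v\in V$. Lemma~\ref{lem:weight} gives
\[
\A_\Gamma(R_h;V)\geq C^{-m}R_h^{n-2}(K/4)^{m-1}\geq e^{-Ch^2}R_h^{\,n-2+\frac1\sigma}.
\]
Now $R_h=C_0^{h^2}2^{\sigma h^3}$, so $R_{h+1}/R_h\leq e^{Ch^2}$ and $h^2\lesssim(\log R_h)^{2/3}$. As $\A_\Gamma(R;V)$ is non-decreasing in $R$, the stated bound follows for all $R\in[R_h,R_{h+1}]$.
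\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}
For (a) take $q=n$ and $\Gamma=\gamma+\Phi$, with $h_0$ large. The first $n-1$ coordinates of $\gamma',\dots,\gamma^{(n-1)}$ form a triangular matrix with non-zero constant diagonal. The corresponding matrix for $\Gamma$ is therefore invertible at every point, and so $v_n\neq0$ for all $v\in V_\Gamma$. Now apply Proposition~\ref{prop:lower} with $A$ and $\psi$ the identity and $V=V_\Gamma$. When $k=2n-1$ we have $\sigma=N$ and $k\geq n+1$, so \eqref{eq:CLPY} supplies the matching upper bound for $a(\Gamma)$.

For (b) take $q=1$ and $\widetilde\Gamma=\gamma+\Phi$. Then $\sigma=N+k-n$, and Proposition~\ref{prop:lower} applies with $V=\mathbb S^{n-1}$. \qed

\subsection{Proof of Corollary~\ref{cor:slab}}
Let $\Gamma_0$ be a plane curve given by Theorem~\ref{thm:smooth}(a), close to the parabola in $C^k$. Since $k\geq3$, we have $a(\Gamma_0)\geq1/k$. This settles the case $n=2$.

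For $n\geq3$ let $\Gamma(t)=(\Gamma_0(t),t^3,\dots,t^n)$, and suppose that \eqref{eq:slab} holds for $\Gamma$. Given an integrable weight $w$ supported in the disc $B_R\subset\R^2$ and a small $\delta>0$, put
\[
w_\delta(x',x'')=w(x')\,\delta^{2-n}1_{[0,\delta]^{n-2}}(x''),\qquad(x',x'')\in\R^2\times\R^{n-2}.
\]
Let $S$ be the $1$-neighbourhood of a hyperplane orthogonal to $\Gamma'(t)$. On the part of $S$ where $w_\delta\neq0$, the quantity $x'\cdot\Gamma_0'(t)$ lies in an interval of length $O(1)$. Since $|\Gamma_0'|\gtrsim1$, it follows that $w_\delta(S)\lesssim\sup_{P\in\mathcal P(V_{\Gamma_0})}w(P)$. On the other hand $E_\Gamma g(x',0)=E_{\Gamma_0}g(x')$, so
\[
\int|E_\Gamma g|^2w_\delta\to\int|E_{\Gamma_0}g|^2w\qquad\text{as }\delta\to0.
\]
Applying \eqref{eq:slab} on $B_{2R}$ gives $\A_{\Gamma_0}(R;V_{\Gamma_0})\lesssim R^a$, and hence $a\geq1/k$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
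Two facts combine at the regularity $k=n+1$. First, the choice $q=2$ already gives $\sigma=N$, so that only one direction has to be avoided. Secondly, every smooth well-curved curve agrees up to order $n+1$, at each point, with a reparametrised affine image of the moment curve. This leads to the following lemma, which is proved in Section~\ref{sec:appendix}.

\begin{lemma}\label{lem:approx}
There is a dense set of curves $\Gamma\in\W$ with the following property. For some $b\in\R^n$, some invertible matrix $A$, and some smooth increasing diffeomorphism $\psi$ from an open interval about $0$ onto a subinterval of $(0,1)$, we have $\Gamma\circ\psi=b+A\gamma$, and $A^{\mathsf T}v$ is not a multiple of $e_1$ for any $v\in V_\Gamma$.
\end{lemma}

Take such a curve $\Gamma$, and form $\Phi$ with $k=n+1$, $q=2$ and $h_0$ large. The function $A\,\Phi\circ\psi^{-1}$ has compact support in the range of $\psi$. Extend it by zero, and put
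\[
\Gamma_*=\Gamma+A\,\Phi\circ\psi^{-1}.
\]
Then $\Gamma_*\to\Gamma$ in $C^{n+1}$ as $h_0\to\infty$. Up to sign, the final Serret--Frenet direction at $t$ depends continuously on the curve and on $t$. So for large $h_0$ we have $\Gamma_*\in\W$, and $A^{\mathsf T}v$ is not a multiple of $e_1$ for any $v\in V_{\Gamma_*}$. Proposition~\ref{prop:lower} now gives \eqref{eq:main} for $\Gamma_*$. This proves the second assertion of the theorem.

For the first assertion, let $j\geq1$. Let $G_j$ be the set of $\Gamma\in\W$ for which there exist $R\geq j$, $g\in L^2([0,1])$ and an integrable weight $w$ supported in $B_R$ with
\begin{equation}\label{eq:open}
\int|E_\Gamma g|^2w>R^{\,n-2+\frac1N-\frac1j}\sup_{P\in\mathcal P(V_\Gamma)}w(P)\int_0^1|g|^2 .
\end{equation}
Every curve satisfying \eqref{eq:main} for all large $R$ lies in $G_j$, so $G_j$ is dense. For fixed $R$, $g$ and $w$, both sides of \eqref{eq:open} are continuous in $\Gamma$. For the right-hand side this holds because $w(P)$ is a continuous, compactly supported function of the axis of $P$, and $V_\Gamma$ varies continuously in the Hausdorff metric. So $G_j$ is open. On the residual set $\bigcap_jG_j$ we have $a(\Gamma)\geq n-2+1/N$, and the reverse inequality is \eqref{eq:CLPY}. \qed

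\subsection{Final remarks}
The perturbation is essential to our argument, and we obtain nothing about $a(\gamma)$ for the moment curve itself. What Theorem~\ref{thm:smooth} does show is that any improvement of \eqref{eq:CLPY} for $\gamma$ must use a property which is destroyed by arbitrarily small $C^{2n-1}$ perturbations. We do not know whether $2n-1$ is the largest regularity at which \eqref{eq:CLPY} is sharp.

The restriction to Serret--Frenet directions is also used. If tubes of all directions are allowed, then for well-curved $C^{n+1}$ curves we locate the worst exponent only between $n-2+\frac1{N+1}$ and $n-2+\frac1N$. Finally, for $n\geq3$, Corollary~\ref{cor:slab} is only a lower bound for the exponent in \eqref{eq:slab}.

\section{Appendix: Osculating moment curves}\label{sec:appendix}

Here we prove Lemma~\ref{lem:approx}. Polynomial curves are dense in the open set $\W$, so it is enough to approximate a polynomial curve $\Gamma\in\W$.

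\subsection{Contact of order \texorpdfstring{$n+1$}{n+1}}
Fix $t_0\in[0,1]$, and let
\[
\psi(s)=t_0+s+\sum_{i=2}^{n+1}c_i\frac{s^i}{i!}.
\]
By Fa\`a di Bruno's formula,
\[
(\Gamma\circ\psi)^{(n+1)}(0)=\Gamma^{(n+1)}(t_0)+\sum_{j=1}^n\bigg[\binom{n+1}{j-1}c_{n+2-j}+Q_j(c_2,\dots,c_{n+1-j})\bigg]\Gamma^{(j)}(t_0),
\]
where the $Q_j$ are universal polynomials and $Q_n=0$. The vectors $\Gamma'(t_0),\dots,\Gamma^{(n)}(t_0)$ form a basis. Taking $j=n,n-1,\dots,1$ in turn, we can thus choose $c_2,\dots,c_{n+1}$ in a unique way so that $(\Gamma\circ\psi)^{(n+1)}(0)=0$.

Let $b=\Gamma(t_0)$, and let $A=A(t_0)$ be the matrix with columns $(\Gamma\circ\psi)^{(j)}(0)/j!$ for $1\leq j\leq n$. Its $j$th column is $\Gamma^{(j)}(t_0)/j!$ plus a combination of $\Gamma'(t_0),\dots,\Gamma^{(j-1)}(t_0)$. So $A$ is invertible, and it depends continuously on $t_0$. By Taylor's theorem, the function
\[
\Delta(t)=b+A\gamma(\psi^{-1}(t))-\Gamma(t),
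\]
which is defined and smooth near $t_0$, is $O(|t-t_0|^{n+2})$.

Suppose now that $t_0\in(0,1)$. Fix a smooth function $\zeta$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For small $\delta>0$ put
\[
\Gamma_1(t)=\Gamma(t)+\zeta\Big(\frac{t-t_0}\delta\Big)\Delta(t).
\]
By Leibniz's rule, $\|\Gamma_1-\Gamma\|_{C^{n+1}}=O(\delta)$. On the interval $J=[t_0-\delta,t_0+\delta]$ we have $\Gamma_1=b+A\gamma\circ\psi^{-1}$.

\subsection{Avoiding the exceptional direction}
Let $v_*=(A^{\mathsf T})^{-1}e_1$. It remains to arrange that $v_*$ is not parallel to any final Serret--Frenet direction.

Suppose first that $n\geq3$, and take any $t_0\in(0,1)$. Let $f=v_*\cdot\Gamma_1$. On $J$ we have $f=v_*\cdot b+\psi^{-1}$, so $f'$ does not vanish there. The smooth function
\[
\beta(t)=\Big(1-\zeta\Big(\frac{2(t-t_0)}\delta\Big)\Big)(t-t_0)
\]
vanishes near $t_0$ and equals $t-t_0$ outside $J$. By Sard's theorem, $f'$ has regular values $\lambda$ arbitrarily close to $0$. For such a $\lambda$ put
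\[
\Gamma_2=\Gamma_1-\lambda\beta\,\frac{v_*}{|v_*|^2}.
\]
If $\lambda$ is small, then $v_*\cdot\Gamma_2'\neq0$ on $J$. Outside $J$ we have $v_*\cdot\Gamma_2'=f'-\lambda$ and $v_*\cdot\Gamma_2''=f''$, and these two functions have no common zero. Since $n\geq3$, a final Serret--Frenet direction at $t$ is orthogonal to both $\Gamma_2'(t)$ and $\Gamma_2''(t)$, so it cannot be parallel to $v_*$. As $\Gamma_2=\Gamma_1$ near $t_0$, the curve $\Gamma_2$ has the required property, and it may be taken arbitrarily close to $\Gamma$.

Suppose now that $n=2$. Then $v_*$ is orthogonal to $\nu(t_0)=A(t_0)e_2$, so we need that no tangent be parallel to $\nu(t_0)$. We achieve this by the choice of $t_0$. Write $[x]$ for the line spanned by $x\neq0$. The tangent of $\Gamma$ turns strictly monotonically through less than $\pi$, so $\Theta(t)=[\Gamma'(t)]$ is a homeomorphism from $[0,1]$ onto a closed arc of the projective line. Suppose that $[\nu(t)]$ lay in this arc for every $t$. Then $t\mapsto\Theta^{-1}([\nu(t)])$ would be a continuous map of $[0,1]$ to itself, and would have a fixed point. This is impossible, because $\Gamma'(t)$ and $\nu(t)$ are the columns of the invertible matrix $A(t)$.

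Hence there is a $t_0$, which by continuity we may take in $(0,1)$, such that no tangent of $\Gamma$ is parallel to $\nu(t_0)$. By compactness the same is true of $\Gamma_1$ when $\delta$ is small. Then $\Gamma_1$ has the required property, and the proof of Lemma~\ref{lem:approx} is complete. \qed

\end{document}
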